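# Group classification of variable-coefficient generalized Burgers equations with nonlocal damping and dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equations $u_t+u^nu_x+m(t,D)u=0$, where $m(t,D)$ is a time-dependent Fourier multiplier. All homeomorphisms of the $(t,x,u)$-space that map solutions to solutions are found, and they turn out to be smooth. This yields the equivalence groupoid and the complete group classification of the class. The maximal Lie invariance algebras are at most five-dimensional, and the bound is attained only by equations equivalent to the Benjamin–Ono–Burgers equation. For Burgers equations with linear damping and variable viscosity, local continuous admissible transformations are also proved to be smooth.

## 1. Introduction

In the Burgers equation $u_t+uu_x=u_{xx}$, nonlinear steepening competes with an attenuation that is quadratic in the wave number. Geometrical spreading and inhomogeneity of the medium lead to the class

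$$u_t+u^nu_x+h(t)u=g(t)u_{xx},\qquad ng\ne0. \tag{1}$$

Its smooth admissible transformations and its Lie symmetries were classified by Pocheketa, Popovych and Vaneeva [1]; see also [2].

Later work enlarged this class in several directions. For $n=1$, coefficients depending on both $t$ and $x$ were treated in [3, 4], and equations of arbitrary order with such coefficients in [5]. Fifth-order equations with time-dependent coefficients were classified in [6, 7], and the equations $u_t+uu_x=F(\partial_x^ru)$ were revisited in [8]. All these papers concern differential equations and smooth transformations.

Many attenuation and dispersion laws are not polynomial in the wave number. The resulting models are nonlocal and belong to the class

$$u_t+u^nu_x+m(t,D)u=0,\qquad n\ne0,\quad D=-i\partial_x. \tag{2}$$

The class (1) corresponds to $m=h(t)+g(t)\xi^2$. Other choices of the symbol give:

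- the fractional Burgers equation, $m=|\xi|^\rho$ [9];
- Chester's equation, $m=(i\xi)^{1/2}$ [10];
- the Whitham equation, $m=i\xi\sqrt{\tanh\xi/\xi}$ [11];
- the Burgers–Hilbert equation, $m=i\operatorname{sgn}\xi$;
- the Benjamin–Ono–Burgers equation, $m=\lambda_1\xi^2+i\lambda_2\xi|\xi|$ [12, 13].

Infinitesimal methods for integro-differential equations are developed in [14, 15]. The closest application known to us is [16], which treats a Khokhlov–Zabolotskaya-type equation with a memory kernel independent of the evolution variable. We know of no description of the equivalence groupoid, and no complete group classification, for the class (2).

We solve both problems, and thereby strengthen the main result of [1] in two respects. First, the two arbitrary functions of $t$ are replaced by an arbitrary symbol $m(t,\xi)$, subject to conditions (M1)–(M3) below. Second, transformations are only assumed to be continuous. Their smoothness is not a formal consequence of the smoothness of solutions, since a nondifferentiable homeomorphism of the plane can send all smooth curves to smooth curves [17]. From [1] we borrow the scheme of the classification and the transformation that removes the damping. No novelty is claimed for individual symmetries of the classical models.

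Section 2 describes the admissible transformations, and Section 3 uses them to gauge the symbol. The group classification is carried out in Section 4. Section 5 gives reductions and examples.

## 2. Admissible transformations

### 2.1. The class and its solutions

Let $t$ run through an open interval $I$ and let $x\in\mathbb R$. The range $J$ of $u$ is $\mathbb R$ if $n$ is a positive integer, and $(0,\infty)$ otherwise. Symbols are specified for $\xi>0$ and extended by $m(t,-\xi)=\overline{m(t,\xi)}$. We assume the following.

- **(M1)** The symbol is smooth for $\xi>0$. Each $\partial_t^k(\xi\partial_\xi)^jm$ extends continuously to $\xi=0$ and grows at most polynomially in $\xi$, locally uniformly in $t$.
- **(M2)** One of the functions $\pm\operatorname{Re}m$ is bounded below, locally uniformly in $t$.
- **(M3)** For no $t$ is $m(t,\xi)$ of the form $c_0+ic_1\xi$ with real $c_0,c_1$.

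Condition (M2) provides solutions in one direction of time. Condition (M3) excludes first-order equations and replaces the inequality $g\ne0$.

The operator $L=m(t,D)$ acts on $H^\infty=\bigcap_kH^k(\mathbb R)$. We put $L1=h(t):=\operatorname{Re}m(t,0+)$ and distinguish two types of equations by their spaces of states $\mathcal X$.

- **Type 0.** Here $n$ is arbitrary and $\mathcal X=\mathbb R\oplus H^\infty$.
- **Type 1.** Here $n=1$, the limit $b(t)=\lim_{\xi\to0}\operatorname{Im}m/\xi$ exists and is smooth, $Lx:=hx+b$, and $\mathcal X=\langle1,x\rangle\oplus H^\infty$.

These values of $L1$ and $Lx$ are the ones obtained with even cutoffs, and they are the usual ones for differential operators. Type 1 is needed because the projective symmetry of the Burgers equation creates linearly growing solutions.

A *solution* is a smooth $J$-valued function on a strip $[t_0,t_1]\times\mathbb R$, where $t_0<t_1$ lie in $I$, that satisfies (2) and has $u(t,\cdot)\in\mathcal X$ for all $t$. An *admissible transformation* between two equations of the same type is a homeomorphism
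$$\Phi\colon I\times\mathbb R\times J\to\tilde I\times\mathbb R\times\tilde J$$
such that $\Phi$ and $\Phi^{-1}$ map the graph of every solution onto the graph of a solution.

We write $z=(t,x)$, and call the row $(u_t,u_x)$ the *slope* of a graph. A *test function* is a $J$-valued function $c+\varphi(x)$ with $c\in J$ and $\varphi\in C_0^\infty(\mathbb R)$.

**Lemma 1.** *(a) For every $t_0\in I$, each test function is the value at $t=t_0$ of a solution whose time interval has $t_0$ as an endpoint.*

*(b) Near every point $(z_0,u_0)$ there are three smooth foliations with leaves $u=f^i(z,s)$, $f^i_s\ne0$, $i=0,1,2$, such that each $f^i(\cdot,s)$ is the restriction of a solution. The slopes $p^i(z,u)$ of the leaves are such that $p^1-p^0$ and $p^2-p^0$ are linearly independent.*

*Proof.* After the reflection $(t,x)\mapsto(-t,-x)$, if necessary, $\operatorname{Re}m$ is bounded below. Put $u=c(t)+v$ with $c_t=-hc$, and let the initial value of $v$ be a function in $C_0^\infty(\mathbb R^2)$ of $x$ and a parameter $s$. Replace $u^n$ by a smooth bounded function $a(u)$ that agrees with it near the range of the data. Then
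$$v_t+a(c+v)v_x+Lv=0.$$

The operator $L$ commutes with derivatives and with Friedrichs mollifiers, and $(Lv,v)_{H^k}\ge-C\|v\|_{H^k}^2$. Hence the energy method for symmetric hyperbolic equations [18, Ch. 16, §1] applies unchanged. It gives a solution that is bounded in every $H^k(\mathbb R^2)$ on a common time interval. By (M1) and the equation, all time derivatives of $v$ are bounded in these spaces too. The existence time and the bounds are locally uniform in the initial time. For short times $a(u)=u^n$ on the solution, which proves (a).

For (b), put $\varphi^0=0$ and choose small $\varphi^1,\varphi^2\in C_0^\infty$ with
$$\varphi^1(x_0)=0,\quad \varphi^1_x(x_0)\neq0,\qquad \varphi^2(x_0)=\varphi^2_x(x_0)=0,\quad (L(t_0)\varphi^2)(x_0)\ne0.$$
The function $\varphi^2$ exists by (M3). Let $f^i$ be the solution with the data $u_0+\varphi^i(x)+s\eta(x,s)$ at time $t_0-\varepsilon$, where $\eta$ is a cutoff with small support that equals $1$ near $(x_0,0)$.

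As $\varepsilon\to0$, at the point $(z_0,0)$ we have $f^i\to u_0$ and $f^i_s\to1$. The two differences of slopes tend to $(*,\varphi^1_x(x_0))$ and $(-(L\varphi^2)(x_0),0)$, which are independent. Second derivatives are bounded uniformly in $\varepsilon$. So, for small $\varepsilon$, each equation $f^i(z_0,s)=u_0$ has a root close to $0$, and near these roots the families are as required. ∎

### 2.2. Regularity

Let $\Phi$ be admissible. It maps the boundary lines of the graph of a solution to boundary lines. By Lemma 1(a), $\tilde t$ is therefore constant along the graph of any test function placed in a plane $t=t_0$. Any two points of this plane with different $x$ lie on such a graph. Hence $\tilde t$ depends only on $t$, and the images of these two points have different $\tilde x$. Applying the same argument to $\Phi^{-1}$, we obtain

$$\tilde t=T(t),\qquad \tilde x=X(t,x),\qquad \tilde u=U(t,x,u), \tag{3}$$

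where $Z=(T,X)$ is a homeomorphism.

The next lemma is in the spirit of Dufour's theorem that a homeomorphism between two smooth planar 3-webs is smooth; see [19, Theorem 4.2]. In our situation only one of the webs is known to be smooth, so we give a direct proof.

**Lemma 2.** *Let $\Phi=(Z(z),U(z,u))$ be a homeomorphism between open subsets of $\mathbb R^3$, and take three foliations near $(z_0,u_0)$ as in Lemma 1(b). Suppose that the images of the leaves are graphs of $C^1$ functions, and that their slopes $P^i(z,u)$ at $\Phi(z,u)$ are continuous near $(z_0,u_0)$. Then $Z^{-1}$ is $C^1$ near $Z(z_0)$. Its Jacobian matrix at $Z(z)$ is $A^{-1}B$, where $A$ and $B$ have the rows*

$$A^i=-\int U\,\partial_u\big(\eta\,(p^i-p^0)\big)\,du,\qquad B^i=\int\eta\,(P^i-P^0)\,du,\qquad i=1,2, \tag{4}$$

*and $\eta(u)\ge0$ is a nonzero smooth function supported sufficiently close to $u_0$. If $Z$ is also $C^1$, then $U$ is $C^1$ near $(z_0,u_0)$ and*

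$$U_z+U_up^i=P^iZ',\qquad i=0,1,2. \tag{5}$$

*Proof.* Put $\Delta z=z'-z$ and $\Delta Z=Z(z')-Z(z)$. Let $v=v^i(u)$ be the height over $z'$ of the leaf of the $i$th foliation through $(z,u)$. The mean value theorem on the image leaf gives

$$U(z',v^i(u))-U(z,u)=P^i(z,u)\Delta Z+o(|\Delta Z|), \tag{6}$$

uniformly for $u\in\operatorname{supp}\eta$. The foliation is smooth and $v=u+p^i\Delta z+O(|\Delta z|^2)$, so
$$\eta(u)\,du=\big(\eta(v)-\partial_v(\eta p^i)\Delta z+O(|\Delta z|^2)\big)\,dv.$$
Multiply (6) by $\eta(u)$, integrate, and use the continuity of $U$:
$$\int\eta\,\big(U(z',u)-U(z,u)\big)\,du-\Big(\int U\,\partial_u(\eta p^i)\,du\Big)\Delta z+o(|\Delta z|)=\Big(\int\eta P^i\,du\Big)\Delta Z+o(|\Delta Z|).$$
The first term does not depend on $i$. Subtracting the relation with $i=0$ from the other two gives
$$A\Delta z+o(|\Delta z|)=B\Delta Z+o(|\Delta Z|).$$

Now $A^i$ is the Stieltjes integral $\int\eta\,(p^i-p^0)\,d_uU$. Since $U$ is strictly monotone in $u$, the measure $\eta\,d_uU$ is nonzero and has constant sign. If its support is small, then $A$ is a nonzero multiple of a matrix close to the invertible matrix with rows $p^i-p^0$. Thus $\Delta z=O(|\Delta Z|)$, and then $\Delta z=A^{-1}B\Delta Z+o(|\Delta Z|)$. The matrices $A$ and $B$ are continuous in $z$, which proves the first claim.

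If $Z$ is $C^1$, then $U$ has the continuous gradient $P^iZ'$ along the leaves of each foliation. The smooth vector fields tangent to these foliations span the tangent space. Hence $U$ is $C^1$ and (5) holds. ∎

We apply Lemma 2 to an admissible transformation. Fix $(z_0,u_0)$ and the foliations of Lemma 1(b). Over a small closed disc centred at $Z(z_0)$, the image leaves are graphs of functions $\tilde f^i(\tilde z,s)$. These are jointly continuous and are smooth in $\tilde z$.

The sets $\{s:\|\tilde f^i(\cdot,s)\|_{C^2}\le N\}$, $N\in\mathbb N$, are closed and cover the parameter interval. By Baire's theorem, the union of their interiors is dense. On this union the map $s\mapsto\tilde f^i(\cdot,s)$ is continuous into $C^1$, by the Arzelà–Ascoli theorem. Therefore the hypotheses of Lemma 2 hold at $(z_0,u)$ for a dense set of $u$ near $u_0$.

Since $z_0$ is arbitrary, $Z^{-1}$ is $C^1$ everywhere. By symmetry so is $Z$, and thus $T_tX_x\ne0$. Moreover, $U$ is $C^1$ on an open set that meets every vertical line $z=\mathrm{const}$ in a dense subset. Removing the zeros of $U_u$ preserves this property, because $U$ is strictly monotone in $u$. Denote the resulting open set by $\Omega$. In particular, the projection of $\Omega$ is all of $I\times\mathbb R$.

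### 2.3. Determining equations

Let $u$ be a test function at time $t$, and let $\tilde u$ be its image. Extend $u$ to a solution and differentiate the identity $\tilde u(T,X)=U(t,x,u)$, one-sidedly in $t$. Eliminating the time derivatives by the two equations, we find

$$T_t(\tilde L\tilde u)\circ X-U_uLu=U_uu^nu_x-U_t+\big(X_t-T_tU^{\tilde n}\big)\frac{U_x+U_uu_x}{X_x} \tag{7}$$

whenever $(t,x,u(x))\in\Omega$. The analogous identity holds for $\Phi^{-1}$ on $\Phi(\Omega)$.

**Lemma 3.** *On $\Omega$ the function $U$ is locally affine in $u$.*

*Proof.* Fix $t$ and $x_0$. Suppose first that $L$ is not a differential operator at this time. Then there is a test function $c+\varphi$ with $x_0\notin\operatorname{supp}\varphi$ and $(L\varphi)(x_0)\ne0$.

Given $(t,x_0,v)\in\Omega$, choose a test function $c+\varphi_0$ that equals $v$ at $x_0$, with $\operatorname{supp}\varphi_0$ disjoint from $\operatorname{supp}\varphi$. Subtract (7) for $c+\varphi_0$ from (7) for $c+\varphi_0+\varphi$ at $x_0$. The right-hand sides cancel, and
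$$T_t(\tilde L\tilde\varphi)(X(t,x_0))=U_u(t,x_0,v)\,(L\varphi)(x_0),\qquad \tilde\varphi\circ X:=U(t,x,c+\varphi)-U(t,x,c).$$
The left-hand side does not depend on $v$, so neither does $U_u$. If $\tilde L$ is not a differential operator, the same argument applies to $\Phi^{-1}$.

It remains to consider two differential operators. Let $r$ be the larger of their orders; by (M3), $r\ge2$. Take $(t,x_0,c)\in\Omega$ and a uniformly small $\varphi\in C_0^\infty$, and put $u=c+\varphi((x-x_0)/\varepsilon)$. In the variable $y$ defined by $\tilde x=X(t,x_0)+\varepsilon X_x(t,x_0)y$, the image $\tilde u$ converges locally uniformly to $w(y)=U(t,x_0,c+\varphi(y))$ as $\varepsilon\to0$.

The right-hand side of (7) is $O(\varepsilon^{-1})$. Multiplying (7) by $\varepsilon^r$ and passing to the limit in distributions, we get
$$T_tX_x^{-r}\,\tilde k\,w^{(r)}=k\,U_u(t,x_0,c+\varphi)\,\varphi^{(r)},$$
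where $k$ and $\tilde k$ are the coefficients of the $r$th derivative in $L$ and $\tilde L$. They are not both zero and $\varphi$ is arbitrary, so $\tilde k\neq0$.

Taking $\varphi=y$ near $0$ shows that $U(t,x_0,\cdot)$ is a polynomial near $c$. Taking $\varphi=y^{r-1}$ near $0$ shows that $U(t,x_0,c+y^{r-1})$ has degree less than $r$ in $y$. So this polynomial has degree one. ∎

Thus, on each open coordinate box contained in $\Omega$, we have $U=U^1(t,x)u+U^0(t,x)$ with $C^1$ coefficients and $U^1\neq0$.

Substitute $u=c+s\varphi$ into (7), where $c$ and $\operatorname{supp}\varphi$ lie in the corresponding sides of the box and $s$ is small. The left-hand side is affine in $s$. Write the right-hand side as $R^1u_x+R^0$. Its second derivative at $s=0$ is $2R^1_u\varphi\varphi_x+R^0_{uu}\varphi^2$. Hence $R^1_u=R^0_{uu}=0$, that is,

$$nX_xu^{n-1}=\tilde nT_tU^1U^{\tilde n-1},\qquad \big(U^{\tilde n}U_x\big)_{uu}=0. \tag{8}$$

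The logarithmic derivative of the first equation with respect to $u$ gives $(n-1)(U^1u+U^0)=(\tilde n-1)U^1u$. Therefore
$$\tilde n=n,\qquad (n-1)U^0=0,\qquad T_t(U^1)^n=X_x.$$
The sign of $U^1$ is the direction of monotonicity of $U$ in $u$, which is the same everywhere. So $U^1$ is determined by $Z$ and does not depend on the box. It is a $C^1$ function on $I\times\mathbb R$.

**Case $n\ne1$.** By density and continuity, $U=U^1u$ everywhere, and so (7) holds everywhere. For a constant $u=c$, all terms of (7) are linear in $c$ except $-c^{n+1}U^1_x$. Hence $U^1_x=0$.

**Case $n=1$.** The second equation in (8) reads $2U^1U^1_x=0$, so again $U^1_x=0$.

In both cases $U^1=U^1(t)$ and $X=X^1(t)x+X^0(t)$. On a box, write $U=U^1(u-\psi(t,x))$, where $\psi=0$ if $n\neq1$. Let $M$ be the operator with the symbol $T_t\tilde m(T,\xi/X^1)$. Then (7) becomes

$$M\Big(\frac{\tilde u\circ X}{U^1}\Big)-Lu=\nu\,(u_x-\psi_x)+\theta\,(u-\psi)+\psi_t+\psi\psi_x, \tag{9}$$

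where
$$\nu=\psi+\frac{X_t}{X^1},\qquad\theta=\psi_x-\frac{U^1_t}{U^1}.$$

For $u=c+s\varphi$, the coefficient of $s$ gives $(M-L)\varphi=\nu\varphi_x+\theta\varphi$ on the $x$-side of the box. The operator $M-L$ commutes with translations and does not depend on the box. The values of $\nu$ and $\theta$ are determined by its convolution kernel near the origin. They therefore depend only on $t$ and are the same for all boxes.

Consequently $\psi=\nu-X_t/X^1=:\psi^1(t)x+\psi^0(t)$ is the same for all boxes. By density, $U=U^1(u-\psi)$ everywhere. Now (9) holds for all test functions and all $x$. This gives $M-L=\nu\partial_x+\theta$ on $C_0^\infty$, hence for the symbols, and hence on $\mathcal X$. The image of a constant lies in $\mathcal X$, so $\psi(t,\cdot)\in\mathcal X$. What remains of (9) is
$$\psi_t+\psi\psi_x+L\psi=0.$$

It remains to prove smoothness in $t$.

- The last equation is a system of ordinary differential equations with smooth coefficients for $\psi^1$ and $\psi^0$, so these functions are smooth.
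- Then $X^1$ is smooth, because $X^1_t=-\psi^1X^1$.
- The real part of the relation between the symbols at $\xi=0+$ is $T_t\tilde h(T)=h+\psi^1-U^1_t/U^1$. Together with $T_t=X^1(U^1)^{-n}$, it forms a smooth system for $(T,U^1)$.
- The imaginary part of the same relation at $\xi=1$ shows that $X^0$ is smooth.

Conversely, suppose that all these relations hold. The computation leading to (9) shows that the left-hand side of the target equation equals $U^1/T_t$ times the left-hand side of (2). The transformation and its inverse also preserve $\mathcal X$. We have proved the following result.

**Theorem 1.** *A homeomorphism is an admissible transformation between two equations from the class (2) if and only if $\tilde n=n$ and it has the form*

$$\tilde t=T(t),\qquad\tilde x=X^1(t)x+X^0(t),\qquad\tilde u=U^1(t)\big(u-\psi^1(t)x-\psi^0(t)\big), \tag{10}$$

*where all the functions are smooth, $T_tX^1\neq0$, $U^1J=J$,*

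$$T_t\,(U^1)^n=X^1,\qquad X^1_t=-\psi^1X^1, \tag{11}$$

$$T_t\,\tilde m\Big(T,\frac{\xi}{X^1}\Big)=m(t,\xi)+\psi^1-\frac{U^1_t}{U^1}+i\xi\Big(\psi^0+\frac{X^0_t}{X^1}\Big). \tag{12}$$

*Here $\psi=\psi^1x+\psi^0$ is zero if $n\ne1$. If $n=1$, then $\psi$ is a solution of the initial equation, with $\psi^1=0$ for type 0.*

**Remark 1.** Formula (12) preserves (M1)–(M3) and the type. Let both symbols have the form $h+g\xi^2$, and take type 1 if $n=1$. Then the last bracket in (12) vanishes, and we recover the transformations of [1, Theorems 1 and 2].

### 2.4. Local transformations in the class (1)

A nonlocal equation can only be transformed over whole lines $t=\mathrm{const}$. For the class (1), transformations and solutions can be localized, as they are in [1]. By a *local solution* we mean a smooth solution on an open, not necessarily connected, subset of the plane.

**Theorem 2.** *Take two equations from the class (1) and a homeomorphism $\Phi$ between open subsets of their $(t,x,u)$-spaces. Suppose that $\Phi$ and $\Phi^{-1}$ map each graph of a local solution contained in their domains onto the graph of a local solution. Then $\Phi$ is a $C^\infty$ diffeomorphism. In particular, it is locally one of the admissible transformations classified in [1].*

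*Proof.* Two points with different $z$ lie on the graph of one local solution, so their images have different $\tilde z$. The same holds for $\Phi^{-1}$. Thus, locally, $\Phi=(Z(z),U(z,u))$ with a homeomorphism $Z$.

Take the foliations of Lemma 1(b), and let $F=\tilde f^i(\tilde z,s)$ describe the image leaves. The function $F$ is continuous and solves the target equation for each $s$. We claim that if $F\in C^k$, $k\geq 0$, then $\nabla_{\tilde z}F\in C^k$, both jointly in $(\tilde z,s)$.

Indeed, interior $L_p$ and Schauder estimates [20, Ch. IV] bound all $\tilde z$-derivatives of $F$ locally uniformly in $s$. These derivatives are therefore jointly continuous. Next, write the convective term in divergence form and differentiate the equation $j\le k$ times with respect to $s$. The continuous function $\partial_s^jF$ is then a distributional solution of a linear parabolic equation whose coefficients and source involve only lower $s$-derivatives of $F$. By induction on $j$, interior estimates show that all $\tilde z$-derivatives of $\partial_s^jF$ exist and are jointly continuous. The claim follows.

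For $k=0$, the claim shows that Lemma 2 applies to $\Phi$ and $\Phi^{-1}$ at every point. Hence $\Phi$ is a $C^1$ diffeomorphism. If $\Phi$ is a $C^k$ diffeomorphism, then $F\in C^k$, so $P^i\in C^k$. By (4), $A,B\in C^k$, and thus $Z'=B^{-1}A\in C^k$. Solving (5) gives $U_z,U_u\in C^k$. So $\Phi\in C^{k+1}$, and induction completes the proof. ∎

## 3. Gauging the arbitrary elements

By Theorem 1, the transformation

$$\hat t=\int e^{-n\int h\,dt}\,dt,\qquad\hat x=x,\qquad\hat u=e^{\int h\,dt}u \tag{13}$$

from [1] maps $m$ to $\hat m=e^{n\int h\,dt}(m-h)$. A shift $\tilde x=x+\chi(t)$ adds the term $i\chi_t\xi$ to the symbol; we call such a term a *drift*. We can therefore set $h=0$ and, for type 1, also $b=0$. Such equations will be called *gauged*.

For two gauged equations of type 0, we have $\psi^1=0$. The functions $X^1$ and $\psi^0$ are constant. By (12) so is $U^1$, and by (11) so is $T_t$.

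For two gauged equations of type 1, relation (12) gives $U^1_t/U^1=\psi^1$ and $X^0_t=-\psi^0X^1$. Moreover, $\psi_t+\psi\psi_x=0$. Hence $\psi^1=\gamma/(\gamma t+\delta)$. The functions $\psi^0$, $X^1$ and $1/U^1$ are constant multiples of $(\gamma t+\delta)^{-1}$, while $T_t$ and $X^0_t$ are constant multiples of $(\gamma t+\delta)^{-2}$.

**Corollary 1.** *The admissible transformations between gauged equations of type 0 are*

$$\tilde t=\alpha t+\beta,\quad\tilde x=\alpha\sigma^n(x+\chi(t)),\quad\tilde u=\sigma(u-\kappa),\quad\alpha\,\tilde m\Big(\tilde t,\frac{\xi}{\alpha\sigma^n}\Big)=m+i(\chi_t+\kappa)\xi, \tag{14}$$

*where $\alpha\sigma\ne0$, $\sigma J=J$, $\chi$ is any smooth function, and $\kappa=0$ if $n\ne1$. For type 1 they are*

$$\begin{gathered}\tilde t=\frac{\alpha t+\beta}{\gamma t+\delta},\quad\tilde x=\frac{\sigma x+\mu_1t+\mu_0}{\gamma t+\delta},\quad\tilde u=\frac{\sigma(\gamma t+\delta)u-\sigma\gamma x+\mu_1\delta-\mu_0\gamma}{\Delta},\\ \tilde m\Big(\tilde t,\frac{(\gamma t+\delta)\xi}{\sigma}\Big)=\frac{(\gamma t+\delta)^2}{\Delta}\,m(t,\xi),\end{gathered} \tag{15}$$

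*where $\Delta=\alpha\delta-\beta\gamma$, $\sigma\Delta\neq0$, and $\gamma t+\delta\ne0$ on $I$.*

The point parts of (14) and (15) do not involve $m$. So, for fixed $n$ and fixed type, the gauged class is normalized: its equivalence groupoid is generated by its equivalence group.

## 4. Lie symmetries

A vector field is a *Lie symmetry* of an equation if, over each relatively compact subinterval of $I$, its flow for small parameter values consists of admissible transformations between restrictions of that equation. It suffices to consider gauged equations. Put
$$S^t=t\partial_t-\tfrac1nu\partial_u,\qquad S^x=x\partial_x+\tfrac1nu\partial_u,$$
$$G=t\partial_x+\partial_u,\qquad\Pi=t^2\partial_t+tx\partial_x+(x-tu)\partial_u.$$

Differentiating (14) and (15) along the flow shows that every Lie symmetry has the form
$$Q=a_0\partial_t+a_1S^t+a_2\Pi+cS^x+\chi(t)\partial_x+\kappa G.$$
Here $a_2=0$ for type 0, $\chi$ is constant for type 1, and $\kappa=0$ if $n\ne1$. With $\tau=a_0+a_1t+a_2t^2$, the symbol satisfies the classifying equation

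$$\tau m_t+\tau_tm-(a_2t+c)\,\xi m_\xi=i\chi_t\,\xi. \tag{16}$$

Conversely, the flow of such a $Q$ consists of transformations (14) or (15), and (16) says that they fix $m$.

The symmetries with $\tau=0$ and $c=0$ form the algebra $\mathfrak g^\cap=\langle\partial_x\rangle$ if $n\ne1$, and $\mathfrak g^\cap=\langle\partial_x,G\rangle$ if $n=1$. Let $\mathfrak g$ be the maximal Lie invariance algebra. Dropping the last two terms of $Q$ identifies $\mathfrak g/\mathfrak g^\cap$ with a subalgebra $\mathfrak s$ of $\mathfrak{aff}(1)\oplus\langle S^x\rangle$ for type 0, and of $\mathfrak{sl}(2,\mathbb R)\oplus\langle S^x\rangle$ for type 1. Below, symbols are written for $\xi>0$, and $\mathfrak s\neq0$.

**Type 0.** There are three possibilities.

(i) $S^x\in\mathfrak s$. Equation (16) and the condition $h=0$ give $m=iq(t)$ up to a drift, with real $q$. By (M3), $q$ does not vanish. For this symbol, (16) reduces to $(\tau q)_t=0$ and $\chi_t=0$. Either $\tau=0$ is the only affine solution, or $q=\lambda/\tau$ with $\tau\in\{1,t\}$ after an affine change of $t$. These are Cases 5, 8 and 9 of Table 1.

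(ii) $S^x\notin\mathfrak s$ and $\dim\mathfrak s=1$. Away from the zero of $\tau$, transformations (14) reduce the generator of $\mathfrak s$ to $\partial_t$, to $\partial_t+S^x$, or to $S^t+cS^x$ with $t>0$. The shift $\tilde x=x+\zeta(t)$ with $\tau\zeta_t-c\zeta+\chi=0$ makes $\chi=0$. Integrating (16) gives Cases 2–4.

(iii) $S^x\notin\mathfrak s$ and $\dim\mathfrak s=2$. The algebra contains the commutator $\partial_t$ of its basis elements, so $\mathfrak s=\langle\partial_t,S^t+cS^x\rangle$. As in (ii), we may assume that $m_t=0$. Then
$$m-c\,\xi m_\xi=ik\xi$$
with a real constant $k$. The value $c=0$ contradicts (M3). For $c\ne0,1$, we get $m=\lambda\xi^{1/c}$ up to a drift, and (M1) forces $c>0$. For $c=1$, we get $m=\lambda_1\xi-ik\xi\ln\xi$ up to a drift. These are Cases 6 and 7.

**Table 1.** The group classification of equations of type 0.

| no. | $m(t,\xi)$, $\xi>0$ | Basis of $\mathfrak g$ modulo $\mathfrak g^\cap$ |
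|---|---|---|
| 1 | general | none |
| 2 | $\phi(\xi)$ | $\partial_t$ |
| 3 | $\phi(e^t\xi)$ | $\partial_t+S^x$ |
| 4 | $t^{-1}\phi(t^c\xi)$ | $S^t+cS^x$ |
| 5 | $iq(t)$ | $S^x$ |
| 6 | $\lambda\xi^\rho$, $\ \rho>0$, $\rho\ne1$ | $\partial_t,\ \rho S^t+S^x$ |
| 7 | $\lambda_1\xi+i\lambda_2\xi\ln\xi$ | $\partial_t,\ S^t+S^x-\lambda_2t\partial_x$ |
| 8 | $i\lambda$ | $\partial_t,\ S^x$ |
| 9 | $i\lambda t^{-1}$ | $S^t,\ S^x$ |

Here $\phi$ is a complex-valued and $q$ a real-valued function, restricted only by (M1)–(M3) and the gauge. The constant $\lambda\ne0$ is complex in Case 6 and real in Cases 8 and 9. Further, $c\in\mathbb R$ and $(\lambda_1,\lambda_2)\in\mathbb R^2\setminus\{0\}$. In Cases 4 and 9, $t>0$.

**Type 1.** If $S^x\in\mathfrak s$, then $m=iq(t)$, and the condition $b=0$ gives $m=0$, contrary to (M3). Therefore $\mathfrak s$ projects injectively into $\mathfrak{sl}(2,\mathbb R)$.

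If $\dim\mathfrak s=1$, then, away from the zeros of $\tau$, a transformation (15) and a rescaling of $Q$ reduce $\tau$ to $1$, $t$ or $1+t^2$. For $\tau=1$, a scaling of $t$ makes $c\in\{0,1\}$. For $\tau=t$, the inversion $t\mapsto1/t$ replaces $c$ by $1-c$. For $\tau=1+t^2$, the reflection of $t$ replaces $c$ by $-c$. Integrating (16) gives Cases 11–14 of Table 2.

If $\dim\mathfrak s=2$, the polynomials $\tau$ have a common zero on the projective line, which we move to infinity. Then $\mathfrak s=\langle\partial_t,S^t+cS^x\rangle$, so $m_t=0$ and $m=c\,\xi m_\xi$. Hence $m=\lambda\xi^\rho$ with $\rho=1/c>0$. The condition $b=0$ forces $\lambda$ to be real if $\rho\le1$.

If $\dim\mathfrak s=3$, then $\mathfrak s=[\mathfrak s,\mathfrak s]=\langle\partial_t,2S^t+S^x,\Pi\rangle$. The first two generators give $m=\lambda\xi^2$. This symbol also satisfies (16) for $\Pi$.

**Table 2.** The group classification of equations of type 1.

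| no. | $m(t,\xi)$, $\xi>0$ | Basis of $\mathfrak g$ modulo $\mathfrak g^\cap$ |
|---|---|---|
| 10 | general | none |
| 11 | $\phi(\xi)$ | $\partial_t$ |
| 12 | $\phi(e^t\xi)$ | $\partial_t+S^x$ |
| 13 | $t^{-1}\phi(t^c\xi)$, $\ c\ge\frac12$ | $S^t+cS^x$ |
| 14 | $(1+t^2)^{-1}\phi\big(\sqrt{1+t^2}\,e^{c\arctan t}\xi\big)$, $\ c\ge0$ | $\partial_t+\Pi+cS^x$ |
| 15 | $\lambda\xi^\rho$, $\ \rho>0$, $\rho\ne2$ | $\partial_t,\ \rho S^t+S^x$ |
| 16 | $\lambda\xi^2$ | $\partial_t,\ 2S^t+S^x,\ \Pi$ |

The function $\phi$ is restricted as in Table 1. The constant $\lambda\neq0$ is complex, except that it is real if $\rho\le1$. In Case 13, $t>0$.

Within each table, the listed subalgebras $\mathfrak s$ are pairwise nonconjugate under the transformations of Corollary 1. We arrive at the classification.

**Theorem 3.** *Let $\mathfrak g$ be the maximal Lie invariance algebra of an equation from the class (2). After at most two points are removed from $I$, the restriction of the equation to each remaining interval is mapped by an admissible transformation to an equation from Table 1 (type 0) or Table 2 (type 1). This transformation maps $\mathfrak g$ onto the listed algebra.*

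*Conversely, each listed equation admits the listed algebra. This algebra is maximal in Cases 6–9, 15 and 16. In the other cases it is maximal unless the equation is locally equivalent to one from a case with more generators.*

**Corollary 2.** *The following bounds are sharp: $\dim\mathfrak g\le3$ if $n\ne1$; $\dim\mathfrak g\le4$ for type 0 with $n=1$; and $\dim\mathfrak g\le5$ for type 1. Dimension five occurs if and only if*
$$m=h(t)+ib(t)\xi+e^{-\int h\,dt}\big(\lambda_1\xi^2+i\lambda_2\xi|\xi|\big),\qquad(\lambda_1,\lambda_2)\ne(0,0).$$
*These are exactly the equations equivalent to the Benjamin–Ono–Burgers equation*
$$u_t+uu_x+\lambda_2|D|u_x=\lambda_1u_{xx}.$$

**Remark 2.** The classification in [1, Table 1] corresponds to the symbols proportional to $\xi^2$, taken from Table 1 for $n\ne1$ and from Table 2 for $n=1$. Cases 5 and 7–9 contain no differential equations.

**Remark 3.** Suppose that a gauged symbol does not depend on $t$, so that $\partial_t\in\mathfrak s$. The derivation shows that a further symmetry exists only if the symbol, up to a drift, is one of those in Cases 6–8, 15 and 16. For example, the maximal Lie invariance algebra of the Whitham equation is $\langle\partial_t,\partial_x,G\rangle$.

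## 5. Similarity solutions

In Cases 2–4 and 11–13 the symbol is $\tau^{-1}\phi(\ell\xi)$, where $(\tau,\ell)$ is $(1,1)$, $(1,e^t)$ or $(t,t^c)$. Put $c=\tau\ell_t/\ell$. The ansatz
$$u=(\ell/\tau)^{1/n}f(\omega),\qquad\omega=x/\ell,$$
reduces (2) to
$$\phi(D_\omega)f+(f^n-c\omega)f'+\frac{c-\tau_t}{n}f=0.$$

Admissible transformations also transfer known solutions to equations with variable coefficients. Put $T=\int e^{-\int h\,dt}dt$, and consider the fractional Burgers equation of type 1,
$$u_t+uu_x+h(t)u+g(t)|D|^\rho u=0,\qquad\rho>0,\quad g\neq0.$$
By (13) and (15), it is equivalent to an equation of the same form with $h=0$ and constant $g$ if and only if
$$g=\lambda T_t\,|\gamma T+\delta|^{\rho-2}$$
for some constants $\lambda,\gamma,\delta$ such that $\gamma T+\delta\ne0$ on $I$.

As a second example, take the soliton $4a/(1+a^2(x-at)^2)$, $a>0$, of the Benjamin–Ono equation $u_t+uu_x-|D|u_x=0$ [12]. Apply the symmetry $\tilde t=-1/t$, $\tilde x=x/t$, $\tilde u=tu-x$, and then invert (13). This shows that, wherever $T>0$, the function
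$$u=T_t\left(\frac xT+\frac{4aT}{T^2+a^2(x+a)^2}\right)$$
solves $u_t+uu_x+h(t)u-T_t|D|u_x=0$.

## 6. Conclusion

Theorem 1 gives the equivalence groupoid of the class (2) without assuming that transformations are differentiable or have any special form. Theorem 3 gives the group classification of this class, with the classification of [1] as the case of quadratic symbols. Theorem 2 shows that, even locally, the class (1) has no continuous admissible transformations other than the smooth ones.

Symbols that violate (M2), coefficients that depend on $x$, and transformations that are not pointwise lie outside these results.
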